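\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}

\title{Frequency domain reduced order models with a fixed frequency grid\\
for parameter estimation at any signal-to-noise ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduced order models (ROMs) have made effective-one-body waveforms fast enough for
gravitational-wave parameter estimation. Their accuracy is specified by a mismatch, which has to
fall as the inverse square of the signal-to-noise ratio (SNR) $\rho$. Louder signals therefore
call for finer frequency grids and larger bases. I construct a frequency-domain ROM for
aligned-spin binaries whose frequency grid does not depend on the SNR. It preserves averages over
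$k$ frequency bins and is used with a projected likelihood. Suppose that the source model is
$C^2$, that the parameters are identifiable with a nonsingular Fisher matrix, and that $2k+1$
functions of the $d$ intrinsic parameters are stored to accuracy $1/(k\rho)$. I prove that the ROM
posterior is then within expected total variation distance $O(\sqrt{\ln k/k})$ of the source
posterior, uniformly in $\rho$ and over a class of noise curves of bounded variation. The model
needs $O(\rho^{d/r})$ bits for $C^r$ sources and $O(\ln^{d+1}\rho)$ bits for analytic sources, and
these orders are optimal among all methods. Over the same classes, any surrogate that meets the
mismatch criterion needs at least of order $\rho^{(d+1)/r}$ and $\ln^{d+2}\rho$ bits. The results
are analytical; no model was built or timed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The masses and spins of a coalescing binary are measured by comparing detector data with millions
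of model waveforms. Effective-one-body (EOB) models are among the most accurate available for this
task, but each waveform requires the solution of differential equations. Parameter estimation (PE)
therefore often relies on a fast surrogate of the EOB \emph{source model}. Third-generation
detectors will observe signal-to-noise ratios (SNRs) in the hundreds or thousands, and it is
important to know how a surrogate must grow to keep up with them.

P\"urrer~\cite{P14} built a frequency-domain \emph{reduced order model} (ROM) of the aligned-spin
model SEOBNRv1. It represents amplitude and phase on sparse frequency grids and interpolates their
expansion coefficients over the mass-ratio and the spins. Its mismatch is about $0.1\%$ or better.
By the \emph{indistinguishability criterion}~\cite{LOB},
\begin{equation}
  \label{eq:criterion}
  \text{mismatch}\lesssim \frac{1}{2\,\mathrm{SNR}^2},
\end{equation}
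it supports PE up to SNR 20, or 50 at lower masses. The method has since been applied to later EOB
models and to higher modes~\cite{P16,Bohe,Cotesta,Pompili}. Other fast models use greedy reduced
bases~\cite{Field}, neural networks~\cite{Khan,Whittall}, or a direct frequency-domain
evaluation~\cite{Haberland}. The mismatch remains the common measure of their accuracy, and
\eqref{eq:criterion} remains the standard design target~\cite{Tiglio}. Error bounds for ROM
posteriors in general inverse problems likewise start from the error of the forward
model~\cite{Cui}.

The criterion is known to be conservative, because only the part of the error that is tangent to
the signal manifold causes bias~\cite{CV,TG,Thompson}. These works diagnose a given model.
Thompson et al.~\cite{Thompson} point out that accuracy requirements might be eased if models could
be constructed with the bias in mind. For a ROM there is an obstacle. The harmful part of the error
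depends on the noise curve and the total mass, and neither is known when the ROM is built.

In this study I give a construction that overcomes this obstacle. The ROM is built so that its
error, divided by a cheap carrier waveform, averages to zero over each of $k$ bins in $Mf$. This
property involves neither the noise curve nor the total mass $M$. The likelihood then uses only the
corresponding averages of the data. I prove that $k$ can be chosen once for all SNRs, and that the
storage of the resulting model has the optimal order of growth. I also prove that surrogates which
satisfy \eqref{eq:criterion} cannot attain this order, whatever their architecture.

Several ingredients are borrowed. Dividing by a reference waveform and binning is the idea of
heterodyning and relative binning~\cite{Cornish,Zackay,Dax}, which are the closest methods to the
one used here. Like reduced order quadratures~\cite{Canizares}, they speed up inference with a
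waveform model that is taken as given. Carriers appear in the ROM of~\cite{Cotesta}, and binned
residuals in Allen's $\chi^2$ test~\cite{Allen}. Projections that retain parameter information or
discard nuisance directions are used in cosmology~\cite{Heavens,Alsing}. Moore and
Gair~\cite{MooreGair} marginalize over waveform errors, and inference from moment conditions is
standard in econometrics~\cite{StockWright,CH}. The reconstruction formula is that of the piecewise
parabolic method~\cite{PPM}. To my knowledge the new results are the SNR-independent posterior
bound for a detector-independent ROM (Theorem~\ref{thm:posterior}) and the upper and lower bounds
on storage (Theorem~\ref{thm:storage}).

Section~\ref{sec:nutshell} gives an overview, and Section~\ref{sec:source} states the assumptions.
I define the ROM in Section~\ref{sec:sparse} and its likelihood in Section~\ref{sec:likelihood}.
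The individual errors are bounded in Section~\ref{sec:errors}. The two theorems are proved in
Sections~\ref{sec:posterior} and~\ref{sec:storage}, and their limitations are discussed in
Section~\ref{sec:discussion}.

\section{Bin-averaged reduced order models in a nutshell}
\label{sec:nutshell}

This section describes the method and the results without proofs.

\subsection{The need to go beyond the mismatch}

A frequency-domain ROM approximates a function of $d$ intrinsic parameters and of $Mf$. The
double-spin model of~\cite{P14} has $d=3$ and stores 218 coefficients at each of 18081 parameter
points. Criterion \eqref{eq:criterion} asks for a root-mean-square error of order $1/\rho$ at SNR
$\rho$, so both numbers must grow with $\rho$. With cubic splines every direction contributes a
factor $\rho^{1/4}$.

A posterior, however, is sensitive to the waveform error mainly through a few weighted integrals
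over frequency. These can be made to vanish without making the error itself small.

\subsection{A blueprint for building bin-averaged models}

\begin{enumerate}
\item Choose a cheap, smooth carrier $G$ without zeros, and $k$ logarithmically spaced bins in
  $Mf$.
\item For each input waveform $H$, record the values of $H/G$ at the bin edges and its average over
  each bin.
\item Interpolate these $2k+1$ quantities over the intrinsic parameters.
\item Reconstruct $H/G$ on each bin by the parabola with these end values and this average
  (Section~\ref{sec:sparse}).
\item Given data and a noise curve, find a reference point by minimizing a binned $\chi^2$. Sample
  the likelihood of the bin averages defined at that point (Section~\ref{sec:likelihood}).
\end{enumerate}
Steps 1--4 make no reference to a detector. Step 5 makes no call to the source model.

\subsection{Summary of main results}

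\begin{itemize}
\item \textbf{Posterior accuracy.} To reproduce the source posterior within total variation
  distance $\delta$, it suffices to take $k=O(\delta^{-2}\ln(2/\delta))$ bins, at every SNR. Only
  step 3 has to be refined for louder signals.
\item \textbf{Storage.} The model is optimal up to a constant factor, and the frequency direction
  no longer contributes to its growth. Table~\ref{tab:storage} lists the orders. For double-spin
  $C^4$ sources, $B$ bits reach an SNR of order $B^{4/3}$. Under the mismatch criterion they reach
  at most order $B$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $C^r$ sources & $r=4,\ d=3$ & analytic sources\\
\midrule
Mismatch criterion (lower bound) & $\rho^{(d+1)/r}$ & $\rho$ & $\ln^{d+2}\rho$\\
Standard likelihood (lower bound) & $\rho^{(d+1)/(r+1)}$ & $\rho^{4/5}$ & $\ln^{d+2}\rho$\\
\textbf{This paper (upper bound)} & $\rho^{d/r}$ & $\rho^{3/4}$ & $\ln^{d+1}\rho$\\
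Any method (lower bound) & $\rho^{d/r}$ & $\rho^{3/4}$ & $\ln^{d+1}\rho$\\
\bottomrule
\end{tabular}
\caption{Bits needed for PE at SNR $\rho$, up to constants, in the worst case over the source
classes of Section~\ref{sec:storage}. The second row concerns detector-independent surrogates used
in the usual Gaussian likelihood, however they were trained or validated. For $C^r$ sources it
exceeds the third row when $r>d$.}
\label{tab:storage}
\end{table}

\section{The source waveform model}
\label{sec:source}

As in~\cite{P14}, I consider the dominant mode of an aligned-spin binary. The source model is a
complex function $H(\lambda,x)$ of $x=Mf$ and of intrinsic parameters
$\lambda\in\Lambda\subset\mathbb R^d$, for example $\lambda=(q,\chi_1,\chi_2)$. The template in a
detector is
\begin{equation}
  \label{eq:template}
  h_\theta(f)=\alpha\,e^{-2\pi i f t}H(\lambda,Mf),\qquad
  \theta=(\lambda,M,t,\operatorname{Re}\alpha,\operatorname{Im}\alpha)\in\Theta .
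\end{equation}
The complex amplitude $\alpha$ absorbs distance, orientation and phase. The set $\Theta$ is a
compact box with nonempty interior on which $M>0$ and $\alpha\neq0$. The prior density satisfies
$0<p_-\le p\le p_+$ on $\Theta$. The detector band is a compact interval $F\subset(0,\infty)$, and
$X=[x_-,x_+]\subset(0,\infty)$ contains $MF$ for all allowed $M$.

Fix $0<S_-<S_+$ and $V\ge2(S_+-S_-)$. Let $\mathcal S$ be the class of noise curves $S$ on $F$ with
$S_-\le S\le S_+$ and variation at most $V$. Any tabulated curve, including its lines, belongs to
such a class. Write
\begin{equation}
  (b|b')=4\int_F \frac{b\,b'^*}{S}\,\dd f,\qquad
  \langle b,b'\rangle=\operatorname{Re}(b|b'),\qquad \|b\|^2=(b|b).
\end{equation}
The data are $y=\rho h_{\theta_0}+n$ with $\rho\ge1$, so the SNR is $\rho\|h_{\theta_0}\|$. The
noise is stationary and Gaussian: $\langle n,b\rangle$ is a centered Gaussian process with
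covariance $\langle b,b'\rangle$. The source posterior is
\begin{equation}
  \label{eq:posterior}
  \pi(\theta)\propto p(\theta)\exp\left(\rho\langle y,h_\theta\rangle
  -\tfrac12\rho^2\|h_\theta\|^2\right).
\end{equation}
I compare posteriors by the total variation distance $\dtv$, the largest difference between the
probabilities that they assign to any region.

The \emph{carrier} $G(\lambda,x)$ is a fixed auxiliary waveform, such as a smooth phenomenological
model. Put $g_\theta(f)=e^{-2\pi ift}G(\lambda,Mf)$. I make two assumptions.
\begin{itemize}
\item[(A1)] $H$ and $G$ are $C^2$ on $\Lambda\times X$, and $G$ has no zeros.
\item[(A2)] There is $a>0$ such that $\|h_\theta-h_{\theta_0}\|\ge a|\theta-\theta_0|$ for all
  $\theta\in\Theta$.
\end{itemize}
By compactness, (A2) holds whenever no other parameter point gives the same template as $\theta_0$
and the Fisher matrix at $\theta_0$ is nonsingular. The carrier need not be accurate, although its
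quality affects the constants.

In Sections~\ref{sec:sparse}--\ref{sec:posterior}, $C$ and $c$ denote positive constants that may
change from line to line. They depend only on $\Theta$, $F$, $X$, $p_\pm$, $S_\pm$, $V$, $a$,
$\min|G|$ and the $C^2$ norms of $H$ and $G$. They do not depend on $k$ or $\rho$.

\section{Sparse frequency representation by bin averages}
\label{sec:sparse}

For $k\ge2$ let $x_j=x_-(x_+/x_-)^{j/k}$ and $I_j=[x_{j-1},x_j]$. Every bin has length of order
$1/k$. The ROM tabulates the ratio $w=H/G$ through the $2k+1$ functions
\begin{equation}
  \label{eq:columns}
  w_j(\lambda)=w(\lambda,x_j)\quad(0\le j\le k),\qquad
  \mu_j(\lambda)=\frac1{|I_j|}\int_{I_j}w(\lambda,x)\,\dd x\quad(1\le j\le k).
\end{equation}
On $I_j$, with $\xi=(x-x_{j-1})/|I_j|$, define
\begin{equation}
  \label{eq:parabola}
  \Pi w=(1-\xi)w_{j-1}+\xi w_j+6\xi(1-\xi)\left(\mu_j-\frac{w_{j-1}+w_j}{2}\right).
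\end{equation}
The function $\Pi w$ is continuous and has the same bin averages as $w$.

Let $\bar h_\theta$ be the template \eqref{eq:template} with $H$ replaced by $G\,\Pi w$. In an
actual ROM the functions \eqref{eq:columns} are replaced by measurable approximations, for instance
tensor product splines. Let $\beta$ be their largest error over $j$ and $\lambda$, and let
$\hat h_\theta$ be the resulting template. There are thus two errors,
\begin{equation}
  E_\theta=h_\theta-\bar h_\theta\quad\text{(frequency compression)},\qquad
  e_\theta=\hat h_\theta-\bar h_\theta\quad\text{(parameter interpolation)}.
\end{equation}
At total mass $M$, bin $j$ occupies the frequencies $F_j=I_j/M$. I call it \emph{active} if
$F_j\subset F$.

\begin{lemma}
\label{lem:rom}
For all $\theta,\theta'\in\Theta$:
\begin{itemize}
\item[(i)] $\int_{F_j}E_\theta/g_\theta\,\dd f=0$ for each bin that is active at $\theta$;
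\item[(ii)] $\|E_\theta-E_{\theta'}\|\le C|\theta-\theta'|/k$;
\item[(iii)] $\|e_\theta\|\le4\beta|\alpha|\,\|g_\theta\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $E_\theta(f)=\alpha g_\theta(f)\,(w-\Pi w)(\lambda,Mf)$. The substitution $x=Mf$ gives (i).

On each bin $\Pi$ reproduces linear functions of $x$, and \eqref{eq:parabola} shows that
\[
  |\Pi w|\le4\sup_{I_j}|w|,\qquad |\partial_x\Pi w|\le14\sup_{I_j}|w|/|I_j| .
\]
Apply these bounds to $w$ minus its linear Taylor polynomial in $x$. This gives
$|w-\Pi w|\le C/k^2$ and $|\partial_x(w-\Pi w)|\le C/k$. Next, $\partial_\lambda$ commutes with
$\Pi$, and $\partial_\lambda w$ differs from a constant by at most $C/k$ on each bin. Hence
$|\partial_\lambda(w-\Pi w)|\le C/k$. Since $w-\Pi w$ is continuous, its supremum and its Lipschitz
constant are at most $C/k$, and (ii) follows.

Finally, errors of size $\beta$ in the coefficients change \eqref{eq:parabola} by at most
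$\beta+\frac32\cdot2\beta=4\beta$. This is (iii).
\end{proof}

\section{Building the likelihood}
\label{sec:likelihood}

For $\vartheta\in\Theta$, let $P_\vartheta$ be the orthogonal projector onto the complex span of
the filters
\begin{equation}
  \phi_j=S\,\mathbf 1_{F_j}/g_\vartheta^*,
\end{equation}
where $j$ runs over the bins active at $\vartheta$. The filters are orthogonal because their
supports do not overlap, and $(b|\phi_j)=4\int_{F_j}b/g_\vartheta\,\dd f$. Therefore
\begin{equation}
  \label{eq:projector}
  \|P_\vartheta b\|^2=\sum_{j\ \mathrm{active}}
  \frac{4\left|\int_{F_j}b/g_\vartheta\,\dd f\right|^2}{\int_{F_j}S\,|g_\vartheta|^{-2}\,\dd f}.
\end{equation}
The noise curve has dropped out of the numerators. Lemma~\ref{lem:rom}(i) thus gives the identity
on which the method rests:
\begin{equation}
  \label{eq:key}
  \boxed{\,P_\vartheta E_\vartheta=0\quad\text{for every }\vartheta\in\Theta
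  \text{ and every noise curve.}\,}
\end{equation}

Define the binned residual
\begin{equation}
  \chi(\theta)=\|P_\theta(y-\rho\hat h_\theta)\| .
\end{equation}
By \eqref{eq:key}, $\chi(\theta_0)=\|P_{\theta_0}(n-\rho e_{\theta_0})\|$. So $\chi^2(\theta_0)$ has
a noncentral $\chi^2$ distribution with two degrees of freedom per active bin and noncentrality at
most $\rho^2\|e_{\theta_0}\|^2$. The compression error does not enter at all. For $\beta=0$,
thresholding $\chi^2(\theta)$ gives exact confidence regions at every SNR, even where (A2) fails.

To obtain a posterior, choose as the \emph{reference point} any $\vartheta=\vartheta(y)$, measurable
in the data, with
\begin{equation}
  \label{eq:reference}
  \chi(\vartheta)\le\inf_\Theta\chi+1 .
\end{equation}
The ROM posterior is
\begin{equation}
  \label{eq:romposterior}
  \boxed{\,\hat\pi(\theta)\propto p(\theta)
  \exp\left(-\tfrac12\|P_\vartheta(y-\rho\hat h_\theta)\|^2\right).\,}
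\end{equation}
The projector is held fixed during sampling, so the data enter through at most $k$ complex numbers.

\section{Sources of error}
\label{sec:errors}

Three effects separate $\hat\pi$ from $\pi$ besides $e_\theta$. The projection discards some
information. It depends on the noise through $\vartheta$. And \eqref{eq:key} cancels the
compression error only at $\vartheta$, which differs from $\theta_0$. I bound these effects in
turn.

Introduce the rescaled parameter $z=\rho(\theta-\theta_0)$ and write
\begin{equation}
  v_\theta=\rho(h_\theta-h_{\theta_0})=D_\theta z,\qquad
  D_\theta=\int_0^1\nabla h_{\theta_0+\tau(\theta-\theta_0)}\,\dd\tau .
\end{equation}
By (A1) and (A2), $a|z|\le\|v_\theta\|\le C|z|$. The columns of $D_\theta$ are bounded, and
Lipschitz in both $\theta$ and $f$.

\subsection{Projection error}

\begin{lemma}
\label{lem:projection}
For all $\vartheta,\theta\in\Theta$ and every column $b$ of $D_\theta$,
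$\|(1-P_\vartheta)b\|\le Ck^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\omega=b\,g_\vartheta^*/S$. Its supremum and its variation on $F$ are at most $C$. Let $s$ be
the step function that equals a value of $\omega$ on each active bin and vanishes elsewhere. Then
$Ss/g_\vartheta^*$ lies in the range of $P_\vartheta$, so
\[
  \|(1-P_\vartheta)b\|^2\le4\int_F\frac{S}{|g_\vartheta|^2}\,|\omega-s|^2\,\dd f .
\]
An active bin contributes at most $C/k$ times the squared oscillation of $\omega$ on it. The
squared oscillations sum to at most the squared variation. The rest of $F$ lies in at most two bins
and contributes at most $C/k$.
\end{proof}

\subsection{Noise fluctuations}

Since $\vartheta$ depends on the data, the noise terms must be bounded uniformly over reference
points. With $\langle n,\cdot\rangle$ acting column by column, define
\begin{equation}
  W_1=\sup_\theta|\langle n,D_\theta\rangle|,\qquad
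  W_2=\sup_{\vartheta,\theta}|\langle n,(1-P_\vartheta)D_\theta\rangle|,\qquad
  W_3=\sup_\vartheta\|P_\vartheta n\| .
\end{equation}

\begin{lemma}
\label{lem:noise}
$\E W_1^4\le C$, $\ \E W_2^2\le C\,k^{-1}\ln k$, and $\ \E W_3^2\le C\,k\ln k$.
\end{lemma}

\begin{proof}
I use a standard consequence of Dudley's entropy bound and the Borell--TIS
inequality~\cite[Theorems 1.3.3 and 2.1.1]{Adler}. Let $\mathcal B$ be a set of vectors of norm at
most $\sigma$. Suppose that, for some $K\ge2$ and every $0<\tau\le1$, it can be covered by
$(K/\tau)^{C}$ balls of radius $\sigma\tau$. Then, for the separable version of the process,
\begin{equation}
  \label{eq:dudley}
  \Big(\E\sup_{b\in\mathcal B}|\langle n,b\rangle|^4\Big)^{1/4}\le C\sigma\sqrt{\ln K}.
\end{equation}
The columns of $D_\theta$ are Lipschitz in $\theta$, so \eqref{eq:dudley} with $K=2$ bounds $W_1$.

The set of active bins changes at no more than $2(k+1)$ values of $M$. Hence $\Theta$ splits into
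$O(k)$ pieces on which this set is constant. Between two points $\vartheta,\vartheta'$ of one piece,
the bin edges and the carrier change by at most $C|\vartheta-\vartheta'|$. As $|F_j|\ge c/k$, the
normalized filter $\phi_j/\|\phi_j\|$ changes in norm by at most
$C(k|\vartheta-\vartheta'|)^{1/2}$. Summing over bins,
$\|P_\vartheta-P_{\vartheta'}\|\le Ck^{3/2}|\vartheta-\vartheta'|^{1/2}$.

Consequently the covering condition holds with $K=k$ in two cases. It holds for the columns of
$(1-P_\vartheta)D_\theta$, with $\sigma=Ck^{-1/2}$ by Lemma~\ref{lem:projection}. This bounds
$W_2$. It also holds for each normalized filter and its multiple by $i$, with $\sigma=1$. Since
$W_3^2$ is at most the sum of $2k$ such squared suprema, this bounds $W_3$.
\end{proof}

\subsection{Error of the reference point}

\begin{lemma}
\label{lem:reference}
If $\rho\beta\le1$ and $k$ exceeds a constant, then $\rho|\vartheta-\theta_0|\le C(1+W_3)$.
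\end{lemma}

\begin{proof}
For every $\theta$,
\begin{equation}
  \label{eq:residual}
  y-\rho\hat h_\theta=n-v_\theta+\rho E_\theta-\rho e_\theta .
\end{equation}
By \eqref{eq:key}, $\chi(\theta)=\|P_\theta(n-v_\theta-\rho e_\theta)\|$. Also
$\rho\|e_\theta\|\le C$ by Lemma~\ref{lem:rom}(iii). For large $k$, Lemma~\ref{lem:projection} and
(A2) give $\|P_\theta v_\theta\|\ge a|z|/2$. Therefore
\[
  \chi(\theta_0)\le W_3+C,\qquad
  \chi(\vartheta)\ge\tfrac12a\rho|\vartheta-\theta_0|-W_3-C .
\]
Now use \eqref{eq:reference}.
\end{proof}

\section{Results for the posterior}
\label{sec:posterior}

\begin{theorem}
\label{thm:posterior}
Assume (A1) and (A2). For every $k\ge2$, $\rho\ge1$ and $S\in\mathcal S$, if
$\beta\le1/(k\rho)$, then
\begin{equation}
  \E\,\dtv(\pi,\hat\pi)\le C\sqrt{\frac{\ln k}{k}} .
\end{equation}
The expectation is over the noise, and $C$ does not depend on $k$, $\rho$ or $S$.
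\end{theorem}

The theorem does not approximate either posterior by a Gaussian, and $\theta_0$ may lie on the
boundary of $\Theta$. A table built for a given $\rho$ also satisfies the hypothesis at every
smaller $\rho\ge1$.

\begin{proof}
By enlarging $C$ we may assume that $k$ is large enough for Lemma~\ref{lem:reference}.

\emph{Step 1: the log-likelihoods.} Up to a term independent of $\theta$, the source log-likelihood
is
\[
  \ell(\theta)=\langle n,v_\theta\rangle-\tfrac12\|v_\theta\|^2 .
\]
Write $P=P_\vartheta$. By \eqref{eq:residual} and $PE_\vartheta=0$,
\[
  P(y-\rho\hat h_\theta)=Pn+\zeta-Pv_\theta+\psi_\theta,
\]
where
\[
  \zeta=\rho P(E_{\theta_0}-E_\vartheta),\qquad
  \psi_\theta=\rho P(E_\theta-E_{\theta_0})-\rho Pe_\theta .
\]
Lemmas~\ref{lem:rom} and~\ref{lem:reference} give
\begin{equation}
  \label{eq:small}
  \|\zeta\|\le C(1+W_3)/k,\qquad \|\psi_\theta\|\le C(1+|z|)/k .
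\end{equation}
The SNR has cancelled from these bounds. Without the identity \eqref{eq:key}, $\zeta$ would be
$\rho$ times a fixed error.

Add the constant $\frac12\|Pn+\zeta\|^2$ to the exponent in \eqref{eq:romposterior} and subtract
$\ell$. This shows that $\hat\pi\propto e^{\Psi}\pi$, with
\[
  \Psi(\theta)=-\langle n,(1-P)v_\theta\rangle+\tfrac12\|(1-P)v_\theta\|^2
  +\langle\zeta,v_\theta\rangle
  -\langle Pn+\zeta-Pv_\theta,\psi_\theta\rangle-\tfrac12\|\psi_\theta\|^2 .
\]
The first term is at most $W_2|z|$ in modulus. The second is at most $C|z|^2/k$ by
Lemma~\ref{lem:projection}. For the others use \eqref{eq:small}, $\|Pn\|\le W_3$ and
$\|v_\theta\|\le C|z|$. On all of $\Theta$ we obtain
\begin{equation}
  \label{eq:Psi}
  |\Psi(\theta)|\le\eta\,(1+|z|)^2,\qquad \eta=W_2+C(1+W_3)/k .
\end{equation}

\emph{Step 2: the tails of the source posterior.} We have $\ell\le W_1|z|-a^2|z|^2/2$ everywhere,
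and $\ell\ge-W_1-C$ for $|z|\le1$. Since $\Theta$ is a box and $\rho\ge1$, the allowed values with
$|z|\le1$ have volume at least $c$. The density of $z$ under $\pi$ is therefore at most
$C\exp\left(W_1(1+|z|)-a^2|z|^2/2\right)$. In particular it is at most
\begin{equation}
  \label{eq:tail}
  Ce^{-a^2|z|^2/4}\qquad\text{for }|z|\ge z_*=1+8W_1/a^2 .
\end{equation}

\emph{Step 3: the distance between the posteriors.} With $Z=\int e^\Psi\dd\pi$,
\[
  2\,\dtv(\pi,\hat\pi)=\int|e^\Psi/Z-1|\,\dd\pi
  \le|1-Z|+\int|e^\Psi-1|\,\dd\pi\le2\int|e^\Psi-1|\,\dd\pi .
\]
Suppose that $\eta(1+z_*)^2\le\min(1,a^2/32)$. For $|z|\le z_*$, \eqref{eq:Psi} gives
$|e^\Psi-1|\le2\eta(1+z_*)^2$. For $|z|>z_*$ it gives
$|e^\Psi-1|\le4\eta|z|^2e^{a^2|z|^2/8}$, whose integral against \eqref{eq:tail} is at most $C\eta$.
Hence
\[
  \dtv(\pi,\hat\pi)\le C\eta\,(1+W_1)^2 .
\]
If the supposition fails, the same inequality holds with a larger $C$, because $\dtv\le1$.

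Lemma~\ref{lem:noise} gives $\E\eta^2\le Ck^{-1}\ln k$ and $\E(1+W_1)^4\le C$. The Cauchy--Schwarz
inequality completes the proof.
\end{proof}

Physical models have degenerate points, for example at equal masses, where the two spins can be
exchanged. Suppose that (A2) holds for almost every $\theta_0$, with $a$ depending on $\theta_0$.
Discard a set of small prior mass on which $a$ is small, and apply the theorem on the rest. It
follows that the prior average of $\E\,\dtv(\pi,\hat\pi)$ tends to zero as $k\to\infty$, still
uniformly in $\rho$ and $S$.

\section{Results for storage}
\label{sec:storage}

To compare different methods I need a class of sources. Fix a carrier $G$ as in (A1), such that the
templates with $H=G$ satisfy (A2) at every $\theta_0$ with a common $a$. An elementary example is
$G=\exp(-x+i\sum_{m=1}^d\lambda_mx^{-m})$: its template map is injective with injective derivative
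on the compact box $\Theta$.

Consider sources $H=G(1+u)$, for which $G$ is a first approximation. There are two classes.
\begin{itemize}
\item In $\mathcal F_r$, with integer $r\ge2$, the $C^r$ norm of $u$ on $\Lambda\times X$ is at
  most $\kappa$.
\item In $\mathcal F_\omega$, $u$ is holomorphic with $|u|\le\kappa$ on a fixed bounded complex
  neighborhood of $\Lambda\times X$.
\end{itemize}
Take $0<\kappa\le1/4$ so small that all members satisfy (A1) and (A2) with common constants. This
is possible because changing $u$ by a small amount in $C^1$ changes $h_\theta$ by a map with small
Lipschitz constant. Constants may now also depend on the class. Put
\begin{equation}
  K_m(\varepsilon)=\varepsilon^{-m/r}\ \text{ for }\mathcal F_r,\qquad
  K_m(\varepsilon)=\ln^{m+1}(1/\varepsilon)\ \text{ for }\mathcal F_\omega .
\end{equation}

A \emph{$B$-bit model} assigns one of $2^B$ labels to each source in the class. From the label, the
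noise curve and the data it produces a distribution on $\Theta$, by any procedure whatsoever. The
carrier is available free of charge. The definition includes spline ROMs, neural surrogates and
neural posterior estimators with finitely many stored bits.

The model is \emph{$\delta$-accurate} at $\rho$ if, for every source in the class and every
$S\in\mathcal S$, its output is within $\dtv\le\delta$ of $\pi$ on average over the noise and over
$\theta_0\sim p$. Equivalently, if $\hat\theta$ is drawn from the output, the joint laws of
$(\hat\theta,y)$ and $(\theta_0,y)$ are within $\delta$.

\begin{theorem}
\label{thm:storage}
There is $\delta_0>0$ such that the following hold for all sufficiently large $\rho$.
\begin{itemize}
\item[(a)] For each fixed $\delta>0$, the bin-averaged ROM is $\delta$-accurate throughout
  $[1,\rho]$ with $B\le C_\delta K_d(1/\rho)$.
\item[(b)] Every model that is $\delta_0$-accurate at $\rho$ has $B\ge cK_d(1/\rho)$.
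\item[(c)] Fix $A>0$ and $S\in\mathcal S$. Suppose that the label determines a waveform model whose
  mismatch with the source, optimized over time and phase, is at most $A/\rho^2$ outside a set of
  prior mass $\delta_0$. Then $B\ge c_AK_{d+1}(1/\rho)$.
\item[(d)] Suppose that the label determines a waveform model $\hat H$, independent of $S$, with
  $|\hat H/G-1|\le1/2$, and that the output is \eqref{eq:posterior} with $\hat H$ in place of $H$.
  If the model is $\delta_0$-accurate at $\rho$, then $B\ge c\rho^{(d+1)/(r+1)}$ for $\mathcal F_r$
  and $B\ge c\ln^{d+2}\rho$ for $\mathcal F_\omega$.
\end{itemize}
\end{theorem}

\subsection{The upper bound}

Choose $k$ so that the bound of Theorem~\ref{thm:posterior} is at most $\delta$. This choice does
not involve $\rho$. Each function in \eqref{eq:columns}, minus one, is a slice or an average of
$u$. It therefore obeys the same $C^r$ or holomorphic bound in the $d$ variables $\lambda$.

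By the entropy estimates of Kolmogorov and Tikhomirov~\cite{KT}, the functions obeying either bound
can be covered by $\exp(CK_d(\beta))$ balls of radius $\beta$ in the supremum norm. Store the index
of one ball for each of the $2k+1$ functions, with $\beta=1/(k\rho)$. This proves (a). \qed

In practice one would use tensor product splines of order $r$, with $O(\rho^{d/r})$ coefficients
per function, or piecewise Chebyshev expansions, with $O(\ln^d\rho)$ coefficients. Each coefficient
takes $O(\ln\rho)$ bits.

\subsection{The lower bounds}

The proofs exhibit many sources, no two of which can share a label. Fix a closed interval
$J\subset X$ and a closed interval $\mathcal M$ of allowed masses, both of positive length, such
that $J$ lies in the interior of $MF$ for all $M\in\mathcal M$. The following packing lemma is
proved in the appendix.

\begin{lemma}
\label{lem:packing}
Let $Q=\Lambda$ and $m=d$, or $Q=\Lambda\times J$ and $m=d+1$. For all small $\varepsilon$ there is
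a family $\mathcal U$ of real functions $u$, with $G(1+u)$ in the source class, such that:
\begin{itemize}
\item[(i)] $\ln|\mathcal U|\ge cK_m(\varepsilon)$, and any two members differ by at least
  $\varepsilon$ on at least one eighth of $Q$;
\item[(ii)] $\sup_Q|u|\le\varepsilon^{1/4}$, and the Lipschitz constant of $u$ is at most
  $C\varepsilon^{1-1/r}$ for $\mathcal F_r$ and at most $C$ for $\mathcal F_\omega$;
\item[(iii)] $u$ is independent of $x$ if $m=d$, and is odd in $x$ about the center of $J$ if
  $m=d+1$.
\end{itemize}
\end{lemma}

In each proof below, property (i) yields a set of parameters of prior mass at least $c_0$. The
constant $c_0>0$ depends only on $\Theta$, $p_\pm$, $F$, $J$ and $\mathcal M$. I take
$\delta_0=c_0/20$. Templates of the source $G(1+u)$ are written $h^u_\theta$, and $o(1)$ refers to
$\rho\to\infty$, uniformly over $\mathcal U$.

\begin{proof}[Proof of (b)]
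Fix $S$. Take $m=d$ and $\varepsilon=C'/\rho$, with $C'$ chosen below. Let $\tilde\theta(y)$ be the
maximum likelihood estimate for the source $u=0$. When this is the true source,
$\ell(\tilde\theta)\ge0$ implies $\rho|\tilde\theta-\theta_0|\le2W_1/a^2$. So there is $R$,
independent of $\rho$, such that
$\rho\|h^0_{\theta_0}-h^0_{\tilde\theta}\|\le R$ with probability at least $1-\delta_0$.

Changing the source from $0$ to $u$ is the same as replacing $\alpha$ by $\alpha(1+u(\lambda))$. By
(ii) and the continuity of dilations in $L^1$, this changes the prior by $o(1)$ in total variation.
The joint law of the signal and the data therefore changes by $o(1)$. Combining this with
$\delta_0$-accuracy, under the source $u$ we have
\begin{equation}
  \label{eq:near}
  \rho\|h^u_{\hat\theta}-h^0_{\tilde\theta}\|\le R
  \quad\text{with probability at least }1-2\delta_0-o(1).
\end{equation}

Suppose that $u\ne u'$ share a label. Then the laws of $(\hat\theta,y)$ under the two sources
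differ by $o(1)$. Under the source $u$, the event in \eqref{eq:near} and its analogue for $u'$ thus
hold together with probability at least $1-4\delta_0-o(1)$. On their intersection
$\rho\|h^u_{\hat\theta}-h^{u'}_{\hat\theta}\|\le2R$, so $|u-u'|\le C/\rho$ at $\hat\theta$.

The law of $\hat\theta$ is within $\delta_0$ of the prior. Hence $|u-u'|\le C/\rho$ outside a set
of prior mass $5\delta_0+o(1)$. For $C'>C$ this contradicts (i). All labels are therefore distinct,
and $2^B\ge|\mathcal U|$.
\end{proof}

\begin{proof}[Proof of (c)]
Take $m=d+1$ and $\varepsilon=C'/\rho$, and suppose that $u\ne u'$ share a label. The arccosine of
the match obeys the triangle inequality, since time and phase shifts form a group of isometries. So
the angle between the two sources is at most $C/\rho$ outside a set of prior mass $2\delta_0$.

As $(1+u)(1+u')>0$, their match is maximal at zero shift. At each remaining parameter point with
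$M\in\mathcal M$ there is thus a real $\nu$ with
\[
  \int_J\left|(1-\nu)+(u-\nu u')\right|^2\dd x\le C/\rho^2 .
\]
The constant part and the odd part are orthogonal on $J$, so each is $O(1/\rho)$. It follows that
$\|u-u'\|_{L^2(J)}\le C/\rho$.

On the other hand, by (i), for at least one sixteenth of $\Lambda$ the difference is at least
$\varepsilon$ on one sixteenth of $J$. So $\|u-u'\|_{L^2(J)}\ge c\varepsilon$ on a set with
$M\in\mathcal M$ of prior mass at least $c_0$. For large $C'$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of (d)]
I first show that an accurate posterior forces one integral of the waveform error to be small. Let
$\hat g_\theta=e^{-2\pi ift}\hat H(\lambda,Mf)$, whose norm lies between two positive constants, and
put
\[
  U(\theta,y)=(y-\rho\alpha\hat g_\theta\,|\,\hat g_\theta)/\|\hat g_\theta\| .
\]
As a function of $\alpha$, the model posterior is proportional to $p\,e^{-|U|^2/2}$.

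Condition on the data and on all parameters except $\operatorname{Re}\alpha$. Consider the event
that $|\operatorname{Re}U|>R\ge1$ and that $\operatorname{Re}\alpha$ is at least
$1/(\rho\|\hat g_\theta\|)$ away from the ends of its range. Moving $\operatorname{Re}U$ one unit
towards zero maps this event injectively into the allowed range. It preserves length and multiplies
the density by at least $(p_-/p_+)e^{R-1/2}$. The event therefore has probability at most
$(p_+/p_-)e^{1/2-R}$. The same holds for the imaginary part. Fix $R\ge3$ so that the two bounds sum
to at most $\delta_0$.

The excluded boundary layers have prior mass $O(1/\rho)$. By $\delta_0$-accuracy,
$|U(\theta_0,y)|>2R$ with probability at most $2\delta_0+o(1)$. The noise contribution to
$U(\theta_0,y)$ exceeds $R$ in modulus with probability $e^{-R^2/2}<1/10$. So the signal
contribution is at most $3R$ outside a set of prior mass $3\delta_0$. Outside this set,
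\begin{equation}
  \label{eq:score}
  \left|\int_F\frac{(H-\hat H)\hat H^*(\lambda,Mf)}{S(f)}\,\dd f\right|\le\frac C\rho .
\end{equation}

Now take $m=d+1$ and suppose that $u\ne u'$ share a label. By (i) and Fubini's theorem there is a
frequency $f_0$ such that $|u-u'|(\lambda,Mf_0)\ge\varepsilon$, with $M\in\mathcal M$ and
$Mf_0\in J$, on a set of prior mass at least $c_0$. Let $\Delta=c\varepsilon^{1/r}$ for
$\mathcal F_r$ and $\Delta=c\varepsilon$ for $\mathcal F_\omega$, with $c$ small. Then
$F_0=[f_0,f_0+\Delta]\subset F$. By (ii), on this set of parameters $u-u'$ has constant sign and
modulus at least $\varepsilon/2$ for $f\in F_0$.

Apply \eqref{eq:score} to both sources and to two noise curves in $\mathcal S$. One is the constant
$S_+$. The other equals $S_-$ on $F_0$ and $S_+$ elsewhere. Taking differences of the four
integrals gives
\[
  \left|\int_{F_0}(u-u')\,G\hat H^*\,\dd f\right|\le\frac C\rho
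\]
outside a set of prior mass $12\delta_0<c_0$. Since $\operatorname{Re}(G\hat H^*)\ge|G|^2/2$, we
conclude that $\varepsilon\Delta\le C/\rho$.

This fails for $\varepsilon=C'\rho^{-r/(r+1)}$ in $\mathcal F_r$ and for
$\varepsilon=C'\rho^{-1/2}$ in $\mathcal F_\omega$, if $C'$ is large. With these choices all labels
are distinct, and $B\ge cK_{d+1}(\varepsilon)$ gives (d).
\end{proof}

\section{Discussion}
\label{sec:discussion}

The SNR limit in~\cite{P14} was derived from the mismatch. Theorem~\ref{thm:posterior} shows that
the part of the mismatch caused by frequency compression need not set any SNR limit. At fixed $k$
this part stays in general nonzero, yet the posterior remains accurate for arbitrarily loud
signals. Theorem~\ref{thm:storage} shows that the order of the resulting storage cannot be
improved. Part (d) shows that the change of likelihood is essential. For analytic sources, or for
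$r>d$, no choice of basis or training loss achieves the same order with a detector-independent
surrogate in the usual likelihood.

The improvement is in the guarantee and in its scaling with SNR. I do not claim a lower mismatch or
a shorter run time than any existing code, and several limitations remain.

First, interpolation over the intrinsic parameters was the dominant error in~\cite{P14}, and it
must still be accurate to order $1/\rho$. The order of the number of input waveforms is not
reduced. What changes is that the number of coefficients per input waveform stays bounded. The
comparison also excludes methods that call the source model during the analysis, such as importance
reweighting~\cite{Payne}.

Second, I have not evaluated the constants. They grow when the Fisher matrix is poorly conditioned,
when the noise curve has strong lines, and when the prior contains waveforms that dephase by many
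cycles. The same table can be used with a smaller prior box around a trigger. Only numerical work
can establish the SNR above which the method saves storage in practice.

Third, (A1) is an assumption that I have not verified for any SEOBNR implementation. The theorems
concern fidelity to the source model and say nothing about its errors relative to general
relativity. Integrals over bins are treated as exact, and I give no bound on the cost of finding
the reference point. Once that point is found, a direct evaluation of \eqref{eq:romposterior} takes
one pass over the frequency samples, as for the usual likelihood.

The proof of Theorem~\ref{thm:posterior} carries over to a detector network by taking direct sums,
with the amplitude and arrival time in each detector a $C^2$ function of $\theta$. Since
\eqref{eq:key} is linear in $H$, it also carries over to sums of modes tabulated against a common
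carrier. One carrier follows only one mode closely, however, so the constants would be poor for
long signals. An efficient treatment of higher modes and precession would need several carriers and
is left open.

\appendix
\section{Proof of the packing lemma}

\emph{Finite smoothness.} Divide $Q$ into $s^m$ congruent cells, where $s$ is even and comparable
to $c\varepsilon^{-1/r}$. In each cell place a rescaled copy of one smooth, reflection-symmetric
bump. The bump is supported inside the cell, lies between $0$ and $\varepsilon$, and equals
$\varepsilon$ on half of the cell. If $m=d+1$, pair each cell with its mirror image in $x$ and give
the two bumps opposite signs. This leaves $N\ge s^m/2$ bumps or pairs, each of which can be switched
on or off.

Every such sum has $C^r$ norm at most $C\varepsilon s^r$, which is at most $\kappa$ for small $c$.
Its Lipschitz constant is at most $C\varepsilon s$. By the Varshamov--Gilbert
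bound~\cite[Lemma 4.7]{Massart}, there are at least $e^{N/8}$ binary strings of length $N$ that
differ pairwise in at least $N/4$ places. The corresponding sums differ by $\varepsilon$ on at
least one eighth of $Q$.

\emph{Analytic sources.} Consider real polynomials of degree less than $s\ge2$ in each of the $m$
variables, odd about the center of $J$ if $m=d+1$. They form a space of dimension $N\ge s^m/3$.
There is a constant $C_1$ such that every such polynomial satisfies
\[
  \sup_{\Omega}|u|\le e^{C_1s}\sup_Q|u|,\qquad
  \sup_Q|u|\le e^{C_1s}\sup_{Q'}|u| .
\]
Here $\Omega$ is the complex neighborhood that defines $\mathcal F_\omega$, and $Q'$ is any
measurable subset of $Q$ with at least $7/8$ of its volume. The first inequality is Bernstein's
growth bound, applied in each variable. The second is the multivariate Remez inequality of Brudnyi
and Ganzburg~\cite{BG}.

Take $s=\lfloor\ln(1/\varepsilon)/(4C_1)\rfloor$, so that $e^{C_1s}\le\varepsilon^{-1/4}$. By the
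first inequality, the ball $\sup_Q|u|\le\kappa\varepsilon^{1/4}$ gives sources in
$\mathcal F_\omega$. Cauchy's estimate bounds their Lipschitz constants.

Let $\mathcal U$ be a maximal subset of this ball with pairwise distances greater than
$2\varepsilon^{3/4}$ in the supremum norm on $Q$. Comparison of volumes gives
$|\mathcal U|\ge(\kappa\varepsilon^{-1/2}/2)^N$, so
$\ln|\mathcal U|\ge c\ln^{m+1}(1/\varepsilon)$. If two members differed by less than $\varepsilon$
on $7/8$ of $Q$, the second inequality would make their distance at most $\varepsilon^{3/4}$. This
is excluded, and the lemma follows. \qed

\end{document}
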